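\documentclass[preprint,authoryear,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{remi}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent$\diamond$ \emph{Step #1.}}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Root-$n$ estimation of subcritical Galton--Watson processes\\
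with arbitrarily dependent immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subcritical Galton--Watson process is observed. Its immigration is unobserved,
stationary and ergodic, with no restriction on the serial dependence. We determine
when the reproduction rate can be estimated at speed $\sqrt n$. If the generating
functions of the offspring and of the immigration are known to converge for
$|z|<\rho^2$, with finite moments, this is possible if and only if the offspring
generating function has a zero in the disc $|z|<\rho$. When it has one, the offspring
law and the law of the immigration process are both identified. If the zero is not
shared by the immigration, an explicit instrumental variable estimator is
asymptotically normal. When it has none, no estimator is $\sqrt n$-consistent, even if
the offspring law is known up to one parameter. For infinitely divisible offspring laws
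the reproduction rate is not even identified. For the INAR(1) model without exponential
moments, the transition takes place at the thinning probability $1/2$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Inference for a Galton--Watson process with immigration, from the population sizes
alone, goes back to \citet{HS72} and to the conditional least squares method of
\citet{KN78}. The critical and supercritical regimes were treated by \citet{WW90}. With
Bernoulli reproduction the process is the INAR(1) model of \citet{McK85} and
\citet{AOA87}, for which \citet{DAW09} obtained efficient estimators when the
innovation law is unknown. In these works the immigration is i.i.d., so that all serial
correlation in the data is attributed to reproduction. In applications the outside input
often has a memory of its own, and one wants to know how much of the observed
clustering is internal. This is a form of the old problem of true and apparent contagion
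\citep{F43}. For self-exciting point processes, \citet{H71} noticed that second order
properties cannot settle it, and \citet{JL26} have recently obtained local
identification from third order cumulants in some multivariate models with Cox
immigration. For counts, \citet{W15} studied a parametric model with dependent
innovations.

The closest work, and our starting point, is \citet{BR24}. These authors estimate the
reproduction rate $\lambda_0$ at speed $\sqrt n$ when the immigration is uncorrelated
beyond a known lag. For a general correlation structure their error is of order
$1/\ln n$. In both cases the mixing coefficients and the covariances of the immigration
must decay faster than $\lambda_0^h$, and $\lambda_0$ is read from the decay of the
covariances of the observed process.

Here we assume nothing about the dependence of the immigration beyond ergodicity, and we
ask when the speed $\sqrt n$ is available. The answer depends on the offspring
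generating function $f$ and on the tails, measured by a number $\rho\in[1,\infty]$:
\begin{quote}
\emph{if the marginal generating functions are known to converge for $|z|<\rho^2$, then
$\lambda_0$ can be estimated at speed $\sqrt n$ if and only if $f$ has a zero in
$|z|<\rho$.}
\end{quote}
The precise statement is Theorem \ref{th:main}. Its positive half comes from a simple
observation. If $f(z_0)=0$, then the variable $\ind\{Y_{t-1}=1\}z_0^{Y_t}$ is centred
conditionally on the whole immigration process. It is therefore an instrument for the
regression of $Y_{t+1}$ on $Y_t$. The difficulty is that $z_0$ is unknown, and that the
immigration produces zeros of its own. We show that the two kinds of zeros can be told
apart. This identifies the whole model (Theorem \ref{th:id}) and leads to estimators
that need no parametric form for $f$ and no mixing (Theorems \ref{th:clt} and
\ref{th:common}). For the negative half, we show that without a zero a change of
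$\lambda_0$ can be hidden almost entirely in the dependence of the immigration (Theorem
\ref{th:lower}). For infinitely divisible offspring laws it can be hidden exactly
(Theorem \ref{th:div}).

Several ideas have antecedents in other settings. Moment conditions that hold for every
value of an unrestricted latent variable are the basis of functional differencing
\citep{B12}. \citet{C10} showed, for binary panels, that the speed $\sqrt n$ may be
available for special error laws only. The link between completeness of a location
family and the complex zeros of its Laplace transform appears in \citet{M93}; see also
\citet{DH11}. Lower bounds that hold at a fixed point of a semiparametric model go back
to \citet{RB90}. We know of no earlier use of the zeros of $f$ to separate reproduction
from immigration.

Section \ref{sec:model} sets out the model. Section \ref{sec:prelim} shows that the
zeros of $f$ are observable. Identification and estimation in the presence of a zero are
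treated in Section \ref{sec:zero}, and confidence intervals in Section \ref{sec:var}.
Section \ref{sec:free} deals with the zero-free case and states the characterization.
Section \ref{sec:ill} applies it to the usual offspring laws. The proofs are gathered in
the Appendix.

\section{Model, notation and assumptions}\label{sec:model}

Let $\N=\{0,1,\dots\}$. We observe $Y_1,\dots,Y_n$, where
\begin{equation}\label{model}
Y_t=\sum_{i=1}^{Y_{t-1}}\xi_{t,i}+\epsilon_t,\qquad t\in\Z,
\end{equation}
and
\begin{itemize}
\item the $\xi_{t,i}$ are i.i.d.\ copies of an $\N$-valued variable $\xi$, with
generating function $f$, mean $\lambda_0\in(0,1)$ and variance $V$;
\item $(\epsilon_t)$ is a stationary ergodic $\N$-valued sequence with law $Q$, whose
marginal $\epsilon$ has generating function $h$ and mean $m_0\in(0,\infty)$;
\item the two families are independent.
\end{itemize}
Both $f$ and $Q$ are unknown. Note that $f(0)>0$ and $V>0$. The solution of
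\eqref{model} that we consider is the increasing limit, as $k\to\infty$, of the
solutions started from $0$ at time $-k$. Its mean is $C_1=m_0/(1-\lambda_0)$. The
process $(Y_t,\epsilon_t,\xi_{t,\cdot})$ is stationary and ergodic, as a factor of the
product of an ergodic sequence and an i.i.d.\ one. In law, $Y$ is the sum of the
independent Galton--Watson families founded by the immigrants. We use the filtrations
$$
\F_t=\sigma(Y_u,\ u\le t),\qquad
\G_t=\sigma(\epsilon_u,\ u\in\Z;\ \xi_{u,i},\ u\le t,\ i\ge1).
$$
Each $\G_t$ contains the whole immigration, past and future. The variables
$M_t=Y_t-\lambda_0Y_{t-1}-\epsilon_t$ are martingale differences for $(\G_t)$, with
conditional variance $VY_{t-1}$.

A known number $\rho\in[1,\infty]$ is fixed throughout, and
$\D_\rho=\{z\in\mathbb C:|z|<\rho\}$. The following assumptions will be used.
\begin{itemize}
\item[{\bf(A1)}] $\E\xi^2+\E\epsilon^2<\infty$, and $f(x)+h(x)<\infty$ for
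$0\le x<\rho^2$.
\item[{\bf(A1)$_1$}] {\bf(A1)} holds, and $\xi$ and $\epsilon$ have moments of all
orders.
\item[{\bf(A2)}] $f$ has a zero in $\D_\rho$.
\item[{\bf(A2)$_1$}] $f$ has a zero in $\D_\rho$ at which $h$ does not vanish.
\end{itemize}
For $\rho=1$, {\bf(A1)} only asks for finite variances. For $\rho>1$, {\bf(A1)} and
{\bf(A1)$_1$} are the same. Assumption {\bf(A2)$_1$} resembles the condition that the
two polynomials of an ARMA model have no common root. None of the assumptions involves
the dependence of the immigration, which may have long memory or be periodic with a
random phase.

An estimator $\hat\lambda_n$, possibly randomized, is \emph{$\sqrt n$-consistent at
$(f,Q)$} if $\sqrt n(\hat\lambda_n-\lambda_0)$ is tight under $(f,Q)$. For
$0<\theta\le1$, the \emph{tilted} offspring law and its mean are
$$
f_\theta(z)=\frac{f(\theta z)}{f(\theta)},\qquad
\lambda(\theta)=\frac{\theta f'(\theta)}{f(\theta)} .
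$$
The derivative $d\lambda(\theta)/d\ln\theta$ is the variance $V_\theta>0$ of $f_\theta$,
so that $\lambda(\theta)<\lambda_0$ for $\theta<1$. The Bernoulli, binomial, Poisson and
negative binomial families are preserved by tilting.

\section{Preliminary results}\label{sec:prelim}

\subsection{Conditional generating functions}

A \emph{word} is an element $w$ of $\N^\ell$ for some $\ell\ge1$. Its last letter is
denoted by $y(w)$, and $I_t(w)=\ind\{(Y_{t-\ell+1},\dots,Y_t)=w\}$. Under {\bf(A1)},
\begin{equation}\label{basic}
\E[I_{t-1}(w)z^{Y_t}\mid\G_{t-1}]=I_{t-1}(w)f(z)^{y(w)}z^{\epsilon_t},
\qquad |z|<\rho^2 .
\end{equation}
For $z,x\in\D_\rho$ and $s\in(0,1]$, put
$$
A_w(z,s)=\E[I_0(w)z^{Y_1}s^{Y_2}],\qquad
H_w(x,s)=\E[I_0(w)x^{\epsilon_1}s^{\epsilon_2}].
$$
The function $A_w$ depends only on the law of $Y$. Conditioning on $\G_1$, then on
$\G_0$, gives
\begin{equation}\label{factor}
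A_w(z,s)=f\big(zf(s)\big)^{y(w)}\,H_w\big(zf(s),s\big).
\end{equation}
We write $\ord_zF$ for the order of vanishing of a holomorphic function $F$ at $z$. With
$0^0=1$, let
$$
W^{w,j}_t(z)=I_{t-1}(w)Y_t^jz^{Y_t},\qquad
a_{w,j}(z)=\E W^{w,j}_t(z)=(z\partial_z)^jA_w(z,1).
$$
For $z\ne0$, we have $\ord_zA_w(\cdot,1)\ge r$ if and only if $a_{w,j}(z)=0$ for all
$j<r$. Applying $(z\partial_z)^j$ to \eqref{basic} shows that
\begin{equation}\label{mart}
\E[W^{w,j}_t(z_0)\mid\G_{t-1}]=0
\qquad\text{if } z_0\in\D_\rho,\ \ \ord_{z_0}f\ge k,\ \ j<k\,y(w).
\end{equation}

\begin{lemm}\label{lem:elem}
Assume {\bf(A1)}.
\begin{itemize}
\item[(i)] Almost surely, $\sup_{t\le0}Y_t=\infty$.
\item[(ii)] For $y,p\in\N$ and $0\le x<\rho$, we have
$\E[\ind\{Y_0=y\}(1+Y_1)^px^{2Y_1}(1+Y_2)^2]<\infty$. Under {\bf(A1)$_1$}, the factor
$(1+Y_2)^2$ may be replaced by any power of $1+Y_2$.
\end{itemize}
\end{lemm}

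\subsection{The zeros of $f$ are observable}

By \eqref{factor}, a zero of $A_w$ comes either from $f$ or from the immigration. The
next lemma is the key to separating the two. It says that a function of the immigration
cannot be conditionally centred only when the population is large.

\begin{lemm}\label{lem:prop}
Assume {\bf(A1)} and {\bf(A2)}. Let $X$ be a square integrable complex function of
$(\epsilon_u)_{u\in\Z}$, and let $y_0\ge1$. If $\E[XI_0(w)]=0$ for every word with
$y(w)\ge y_0$, then $\E[X\mid\F_0]=0$.
\end{lemm}

\begin{prop}\label{prop:zeros}
Assume {\bf(A1)} and {\bf(A2)}. Let $z\in\D_\rho$, $s\in(0,1]$ and $x=zf(s)$. Let
$\kappa<\infty$ be the order at $x$ of $v\mapsto\E[v^{\epsilon_1}s^{\epsilon_2}]$.
\begin{itemize}
\item[(i)] There are words $w$, with $y(w)$ arbitrarily large, such that
$\ord_zA_w(\cdot,s)\le y(w)\ord_xf+\kappa$.
\item[(ii)] For $k\ge1$, we have $\ord_xf\ge k$ if and only if
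$\ord_zA_w(\cdot,s)\ge k\,y(w)$ for every word $w$.
\end{itemize}
\end{prop}

These three results are proved in Appendix \ref{app:prelim}.

\section{Generating function with a zero}\label{sec:zero}

\subsection{Identification}

\begin{theorem}[Identification]\label{th:id}
Two pairs $(f,Q)$ that satisfy {\bf(A1)} and {\bf(A2)}, and give the same law to $Y$,
are equal.
\end{theorem}

See Appendix \ref{app:id} for the proof. A single zero thus determines the whole
offspring law. Some restriction on $f$ is necessary, since any process can be written in
the form \eqref{model} with $\xi=0$ and $\epsilon=Y$.

\subsection{The estimator}

For quantities attached to a word of length $\ell$, we write $\E_n$ for
$n^{-1}\sum_{t=\ell+1}^{n-2}$, and we set $\hat a_{w,j}(z)=\E_nW^{w,j}_t(z)$. This is a
polynomial in $z$. Let $k\ge1$, let $w$ be a word with $y(w)\ge1$, and put $r=k\,y(w)$.
Given a root $\hat z$ of $\hat a_{w,r-1}$, define
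\begin{equation}\label{est}
\hat W_t=W^{w,r-1}_t(\hat z),\qquad
\hat\lambda_n=\re\frac{\E_n[\hat W_tY_{t+1}]}{\E_n[\hat W_tY_t]},\qquad
\hat m_n=(1-\hat\lambda_n)\bar Y_n,
\end{equation}
where $\bar Y_n$ is the sample mean. In the simplest case, $k=1$ and $w=(1)$, the number
$\hat z$ is a root of $\sum_t\ind\{Y_{t-1}=1\}z^{Y_t}$, and the instrument is
$\hat W_t=\ind\{Y_{t-1}=1\}\hat z^{Y_t}$.

The word, the order and the root are chosen from the data, by testing the criterion of
Proposition \ref{prop:zeros}(ii). Let $U$ be uniform on $(1/2,1)$ and independent of the
data. A \emph{candidate} is a triple $(w,k,\Delta)$, with $w$ and $k$ as above. Here
$\Delta$ is an open disc with centre $c\in\mathbb Q+i\mathbb Q$ and radius $Uq$, where
$q>0$ is rational and $\{|z-c|\le q\}\subset\D_\rho\setminus\{0\}$. Fix an enumeration
of the quadruples $(w,k,c,q)$, and an enumeration $w_1,w_2,\dots$ of all words. A
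candidate is \emph{accepted} if $\hat a_{w,r-1}$ has exactly one zero $\hat z$ in
$\Delta$ and
\begin{equation}\label{test}
T_n:=\sum_{i\ge1}2^{-i}e^{-y(w_i)^2}\sum_{0\le j<k\,y(w_i)}
|\hat a_{w_i,j}(\hat z)|^2\ \le\ n^{-1/2}.
\end{equation}
Zeros are always counted with multiplicity. Only the words that occur in the sample
contribute to $T_n$. We use \eqref{est} with the first accepted candidate among the
first $n$, and we put $\hat\lambda_n=0$ if there is none.

\begin{theorem}[Asymptotic normality]\label{th:clt}
Assume {\bf(A1)} and {\bf(A2)$_1$}. For almost every value of $U$, the following holds
conditionally on $U$. With probability tending to one, a fixed candidate $(w,k,\Delta)$
is selected, and $\hat z$ converges in probability to a zero $z_0$ of $f$. Put
$W_t=W_t^{w,r-1}(z_0)$, $R_t=Y_{t+1}-\lambda_0Y_t$ and
$$
\alpha=\E[W_tY_t],\qquad \beta=\E[W_tY_tR_t],\qquad
\zeta_t=\re\Big[\frac{W_t}{\alpha}\Big(R_t-\frac\beta\alpha\Big)\Big],\qquad
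\sigma^2=\E\zeta_0^2+2\E\zeta_0\zeta_1 .
$$
Then $\alpha\ne0$, $V/C_1\le\sigma^2<\infty$, and, with
$\bar\epsilon_n=n^{-1}\sum_{t=1}^n\epsilon_t$,
$$
\sqrt n(\hat\lambda_n-\lambda_0)\xrightarrow{\ \mathcal D\ }\mathcal N(0,\sigma^2),
\qquad
\sqrt n(\hat m_n-\bar\epsilon_n)\xrightarrow{\ \mathcal D\ }
\mathcal N(0,C_1^2\sigma^2-C_1V).
$$
\end{theorem}

The proof is in Appendix \ref{app:clt}.

\begin{remi}
The estimator $\hat m_n$ is consistent, and it is within $O_\PP(n^{-1/2})$ of the
average of the unobserved immigration. That average may itself converge to $m_0$
arbitrarily slowly. The variable $U$ only serves to keep zeros off the boundary of
$\Delta$.
\end{remi}

\subsection{Common zeros}

Assumption {\bf(A2)$_1$} is not needed for the speed $\sqrt n$. If the immigration
shares every zero of $f$ in $\D_\rho$, the linear equation behind \eqref{est} is
replaced by a polynomial one.

\begin{theorem}\label{th:common}
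There is an estimator, depending only on $\rho$, that is $\sqrt n$-consistent at every
pair $(f,Q)$ satisfying {\bf(A1)$_1$} and {\bf(A2)}.
\end{theorem}

The estimator is constructed in Appendix \ref{app:common}.

\section{Estimating the asymptotic variance}\label{sec:var}

The variables $\zeta_t$ are uncorrelated beyond lag one, whatever the memory of the
immigration. Hence no spectral or kernel estimator of a long-run variance is required.
Let
$$
\hat\alpha=\E_n[\hat W_tY_t],\qquad
\hat\beta=\E_n[\hat W_tY_t(Y_{t+1}-\hat\lambda_nY_t)].
$$
Define $\hat\zeta_t$ as $\zeta_t$, with $(\hat z,\hat\lambda_n,\hat\alpha,\hat\beta)$ in
place of $(z_0,\lambda_0,\alpha,\beta)$, and put
$\hat\sigma_n^2=\E_n[\hat\zeta_t^2+2\hat\zeta_t\hat\zeta_{t+1}]$.

\begin{theorem}\label{th:var}
Under {\bf(A1)} and {\bf(A2)$_1$}, $\hat\sigma_n^2\to\sigma^2$ in probability, and
$\sqrt n(\hat\lambda_n-\lambda_0)/\hat\sigma_n$ converges in distribution to
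$\mathcal N(0,1)$.
\end{theorem}

This is proved at the end of Appendix \ref{app:clt}.

\section{Zero-free generating function}\label{sec:free}

Let $\mathcal Q_\rho$ be the set of stationary ergodic immigration laws with $m_0>0$
that meet the conditions on $\epsilon$ in {\bf(A1)$_1$}.

\begin{theorem}[Lower bound]\label{th:lower}
Let $f$ meet the conditions on $\xi$ in {\bf(A1)} and have no zero in $\D_\rho$. Let
$0<\theta_0<\theta_1<1$. For every estimator, there are $\theta\in(\theta_0,\theta_1)$
and $Q\in\mathcal Q_\rho$ such that the estimator is not $\sqrt n$-consistent at
$(f_\theta,Q)$.
\end{theorem}

The proof is given in Appendix \ref{app:lower}. The estimator may depend on $f$,
$\theta_0$ and $\theta_1$. Moreover, it fails at a fixed pair, and not merely along a
sequence of pairs.

Call a family $\mathcal P$ of offspring laws \emph{stable} if, for each
$f\in\mathcal P$, we have $f_\theta\in\mathcal P$ for all $\theta<1$ close enough to
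$1$. The four classical families of Section \ref{sec:model} are stable when their mean
ranges over an open interval. Theorems \ref{th:common} and \ref{th:lower} together give
our main result.

\begin{theorem}[Characterization]\label{th:main}
Let $\rho\in[1,\infty]$. Let $\mathcal P$ be a stable family of offspring laws with
means in $(0,1)$ that meet the conditions on $\xi$ in {\bf(A1)$_1$}. There exists an
estimator of the reproduction rate that is $\sqrt n$-consistent at every
$(f,Q)\in\mathcal P\times\mathcal Q_\rho$ if and only if every $f\in\mathcal P$ has a
zero in $\D_\rho$.
\end{theorem}

For the most common zero-free laws the obstruction is complete, and it is present for
every immigration process.

\begin{theorem}[Non-identification]\label{th:div}
Let $\xi$ be infinitely divisible, and let $Q$ be as in Section \ref{sec:model}. For
every $\theta\in(0,1)$ there is a stationary ergodic immigration law $Q'$ such that
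$(f_\theta,Q')$ and $(f,Q)$ give the same law to $Y$. The marginal of $Q'$ is
stochastically dominated by $Y_0$.
\end{theorem}

See Appendix \ref{app:div} for the proof. With Poisson offspring, every value in
$(0,\lambda_0]$ is thus compatible with the law of the observations. Some restriction on
the immigration, such as the one made by \citet{BR24}, cannot be avoided in that case.

\section{Illustrations}\label{sec:ill}

Table \ref{tab} lists the consequences of Theorem \ref{th:main} for some one-parameter
families. A single estimator is $\sqrt n$-consistent on the whole range in the last
column. No estimator is $\sqrt n$-consistent on an open interval outside that range.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Offspring law & Zeros of $f$ & Speed $\sqrt n$\\
\hline
Bernoulli & $1-1/\lambda_0$ & $\lambda_0>1/(1+\rho)$\\
Binomial with $N$ trials & $1-N/\lambda_0$ & $\lambda_0>N/(1+\rho)$\\
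Zero or two children & $\pm i\sqrt{2/\lambda_0-1}$ & $\lambda_0>2/(1+\rho^2)$\\
Poisson, geometric, negative binomial & none & never\\
\hline
\end{tabular}
\caption{Values of $\lambda_0\in(0,1)$ that can be estimated at speed $\sqrt n$ over
$\mathcal Q_\rho$.}\label{tab}
\end{table}

\begin{example}[INAR(1)]
If the innovations have all exponential moments ($\rho=\infty$), the thinning
probability can be estimated at speed $\sqrt n$ on the whole of $(0,1)$, whatever their
dependence. If they are only known to have polynomial moments ($\rho=1$), this is
possible on $(1/2,1)$, and impossible on every open subinterval of $(0,1/2)$.
\end{example}

\begin{example}[Light tails]
Let $\rho=\infty$, and suppose that $\PP(\xi=j)\le C^{j+1}/j!$ for some $C$. This covers
every bounded offspring law. Then $f$ is entire of order at most one. By Hadamard's
factorization theorem, it has a zero unless it is the exponential of an affine function.
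Among these laws, the Poisson law is therefore the only one to which Theorem
\ref{th:common} does not apply.
\end{example}

\begin{remi}
Our limit theorems hold at each fixed pair $(f,Q)$, and not uniformly in $Q$. We do not
claim that \eqref{est} has the smallest asymptotic variance, and we have not studied its
finite sample behaviour. For zero-free laws that are not infinitely divisible, Theorem
\ref{th:lower} excludes the speed $\sqrt n$ but leaves identifiability open.
\end{remi}

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section{Appendix: Proofs of the main results}

We use two standard results. The first is the uniform ergodic theorem: for a stationary
ergodic sequence of random continuous functions on a compact set, with integrable
supremum, the averages converge uniformly almost surely. Lemma \ref{lem:elem}(ii)
supplies the integrability whenever we apply it. The second is the theorem of
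\citet{Bi61}: if $(D_t)$ is a stationary ergodic sequence of square integrable
martingale differences, then $n^{-1/2}\sum_{t=1}^nD_t$ converges in distribution to
$\mathcal N(0,\E D_0^2)$.

\subsection{Proofs of Lemmas \ref{lem:elem} and \ref{lem:prop} and of Proposition
\ref{prop:zeros}}\label{app:prelim}

\begin{proof}[Proof of Lemma \ref{lem:elem}]
(i) By ergodicity, infinitely many immigrants arrive before time $0$. Given the
immigration, any finite number of their families are all alive at time $0$ with positive
probability. So $\PP(Y_0\ge y)>0$ for every $y$, and the ergodic theorem gives the
claim.

(ii) Minkowski's inequality gives $\E[Y_2^q\mid\G_1]\le C(Y_1^q+\epsilon_2^q)$ when
$q\ge1$ and $\E\xi^q<\infty$. Let $B=\ind\{Y_0=y\}(1+Y_1)^{p+q}x^{2Y_1}$. It is enough
to show that $\E[B(1+\epsilon_2^q)]<\infty$. If $\rho=1$, then $B$ is bounded. If
$\rho>1$, then $\E B^{1+\eta}<\infty$ for small $\eta>0$ by \eqref{basic}, and
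$\epsilon$ has moments of all orders, so H\"older's inequality applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prop}]
Put $\bar X=\E[X\mid\F_0]$. The hypothesis says that $\bar X=0$ on $\{Y_0\ge y_0\}$.
Suppose that $\bar X=0$ on $\{Y_t\ge y_0\}$ for some $t\le0$. We show that $\bar X=0$ on
$\{Y_{t-1}\ge y_0\}$. The lemma then follows by induction, in view of Lemma
\ref{lem:elem}(i).

Let $w$ be a word with $y(w)\ge y_0$, and let $s_{t+1},\dots,s_0\in(0,1]$. Define
$x_1=1$, then $x_u=s_uf(x_{u+1})$ for $u=0,-1,\dots,t+1$, and put $c=f(x_{t+1})$. For
$z\in\D_\rho$, consider
$$
\Psi(z)=\E\Big[XI_{t-1}(w)z^{Y_t}\prod_{u=t+1}^0s_u^{Y_u}\Big].
$$
The variable $X$ is $\G_u$-measurable for every $u$. Conditioning successively on
$\G_{-1},\dots,\G_{t-1}$ therefore gives
$$
\Psi(z)=f(cz)^{y(w)}\,
\E\Big[XI_{t-1}(w)(cz)^{\epsilon_t}\prod_{u=t+1}^0x_u^{\epsilon_u}\Big].
$$
By the Cauchy--Schwarz inequality, both expectations converge absolutely and are
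holomorphic in $\D_\rho$. Let $z_0\in\D_\rho$ be a zero of $f$. When all the $s_u$ are
close to $1$, the point $z_0/c$ lies in $\D_\rho$, and $\Psi$ vanishes there to order at
least $y_0$. On the other hand, $X$ may be replaced by $\bar X$ in the definition of
$\Psi$. So $\Psi$ is a polynomial of degree less than $y_0$. Hence $\Psi\equiv0$.

This holds for all $(s_u)$ in an open set. Identifying the coefficients of the power
series in $z$ and in the $s_u$, we get
$\E[XI_{t-1}(w)\ind\{(Y_t,\dots,Y_0)=v\}]=0$ for every $v$. Since $w$ is any word with
$y(w)\ge y_0$, we conclude that $\bar X=0$ on $\{Y_{t-1}\ge y_0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
The variable $X=s^{\epsilon_2}\,\partial_v^\kappa(v^{\epsilon_1})|_{v=x}$ is square
integrable, and $\E X\neq0$ by the definition of $\kappa$. By Lemma \ref{lem:prop},
there are words with $y(w)$ arbitrarily large such that
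$\partial_x^\kappa H_w(x,s)=\E[XI_0(w)]\ne0$. Together with \eqref{factor}, this gives
(i). In (ii), the ``only if'' part follows from \eqref{factor}. Conversely, if
$\ord_xf\le k-1$, a word as in (i) with $y(w)>\kappa$ has
$\ord_zA_w(\cdot,s)<k\,y(w)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:id}}\label{app:id}

By Proposition \ref{prop:zeros}(ii) with $k=1$, the law of $Y$ determines the set
$\{z\in\D_\rho:f(zf(s))=0\}$ for each $s\in(0,1]$. Let $\delta\in(0,\rho)$ be the
smallest modulus of a zero of $f$. For $s$ close to $1$, the smallest modulus in this
set is $\delta/f(s)$. Taking $s=1$ determines $\delta$. Then $f$ is determined on an
interval, and hence everywhere by analyticity.

Next, for $x_1,\dots,x_n\in(0,1]$, we have
$\E[x_t^{Y_t}f(x_t)^{-Y_{t-1}}\mid\G_{t-1}]=x_t^{\epsilon_t}$. All terms being
positive, successive conditioning gives
$$
\E\prod_{t=1}^nx_t^{\epsilon_t}=\E\prod_{t=1}^nx_t^{Y_t}f(x_t)^{-Y_{t-1}} .
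$$
So $Q$ is determined as well.\qed

\subsection{Proofs of Theorems \ref{th:clt} and \ref{th:var}}\label{app:clt}

The functions $a_{w,j}$ that are not identically zero have countably many zeros in all.
We fix $U$ outside the countable set of values for which one of these zeros lies on the
boundary of a candidate disc. Call a candidate $(w,k,\Delta)$ \emph{regular} if
$a_{w,r-1}$ has exactly one zero $z_0$ in $\Delta$, and $\ord_{z_0}f\ge k$.

\step{1} \emph{A candidate that is not regular is almost surely rejected for all large
$n$.} If $a_{w,r-1}\equiv0$, then $\hat a_{w,r-1}\equiv0$ almost surely, because the
Taylor coefficients of $W_t^{w,r-1}$ are nonnegative. The candidate is then never
accepted. Otherwise, $\hat a_{w,r-1}\to a_{w,r-1}$ locally uniformly. By Rouch\'e's
theorem, the two functions eventually have the same number of zeros in $\Delta$. Suppose
that this number is one, so that $\hat z\to z_0$. If $\ord_{z_0}f<k$, Proposition
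\ref{prop:zeros}(ii) gives $i$ and $j<k\,y(w_i)$ with $a_{w_i,j}(z_0)\ne0$. Then
$\liminf T_n>0$.

\step{2} \emph{A regular candidate is accepted with probability tending to one.} Let
$x=\max_{\bar\Delta}|z|<\rho$, and put
$$
B_y=\max_{j\le ky}\E[\ind\{Y_0=y\}Y_1^{2j}x^{2Y_1}].
$$
For $x<x'<\rho$, we have
$Y_1^{2j}x^{2Y_1}\le(2j)!\,\big(2\ln(x'/x)\big)^{-2j}(x')^{2Y_1}$. So \eqref{basic}
gives $B_y\le e^{O(y\ln y)}$ as $y\to\infty$. For $j<k\,y(w_i)$, the martingale property
\eqref{mart} and Jensen's inequality give respectively
$$
\E|\hat a_{w_i,j}(z_0)|^2\le\frac{B_{y(w_i)}}n,\qquad
\E\sup_\Delta|\hat a'_{w_i,j}|^2\le CB_{y(w_i)},
$$
where $C$ depends only on $\Delta$. In particular,
$\hat a_{w,r-1}(z_0)=O_\PP(n^{-1/2})$. The zero $z_0$ is simple and
$$
0=\hat a_{w,r-1}(\hat z)=\hat a_{w,r-1}(z_0)+(\hat z-z_0)\big(a'_{w,r-1}(z_0)+o(1)\big),
$$
so that $\hat z-z_0=O_\PP(n^{-1/2})$. We now insert
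$$
|\hat a_{w_i,j}(\hat z)|^2\le2|\hat a_{w_i,j}(z_0)|^2
+2|\hat z-z_0|^2\sup_\Delta|\hat a'_{w_i,j}|^2
$$
in \eqref{test}. Since $\sup_yye^{-y^2}B_y<\infty$, we obtain $T_n=O_\PP(1/n)$.

\step{3} \emph{A regular candidate exists.} Let $z_0$ be the zero given by
{\bf(A2)$_1$}, and let $k$ be its order. Note that $z_0\neq0$. Proposition
\ref{prop:zeros}, with $s=1$ and $\kappa=0$, provides a word with $y(w)\ge1$ for which
$A_w(\cdot,1)$ has order exactly $r=k\,y(w)$ at $z_0$. Then $z_0$ is a simple zero of
$a_{w,r-1}$, and any small enough candidate disc containing $z_0$ will do.

By Steps 1 to 3, the first regular candidate is selected with probability tending to
one. From now on we work with this candidate. It satisfies
$\alpha=z_0a'_{w,r-1}(z_0)\ne0$.

\step{4} \emph{Linearization.} Since $\E_n\hat W_t=0$, we have
$$
\hat\lambda_n-\lambda_0
=\re\frac{\E_n[\hat W_t(R_t-\beta/\alpha)]}{\E_n[\hat W_tY_t]} .
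$$
The denominator tends to $\alpha$. The derivative of
$z\mapsto\E_n[W_t^{w,r-1}(z)(R_t-\beta/\alpha)]$ converges locally uniformly, and its
limit vanishes at $z_0$ by the definition of $\alpha$ and $\beta$. As
$\hat z-z_0=O_\PP(n^{-1/2})$, the numerator equals
$\E_n[W_t(R_t-\beta/\alpha)]+o_\PP(n^{-1/2})$.

Now $R_t=\epsilon_{t+1}+M_{t+1}$. So $W_t(R_t-\beta/\alpha)$ is $\G_{t+1}$-measurable
and, by \eqref{mart}, centred given $\G_{t-1}$. It is square integrable by Lemma
\ref{lem:elem}(ii). These variables are therefore uncorrelated beyond lag one, and their
average is $O_\PP(n^{-1/2})$. It follows that
$\hat\lambda_n-\lambda_0=\E_n\zeta_t+o_\PP(n^{-1/2})$.

\step{5} \emph{Central limit theorem.} The variables
$$
D_t=\re\Big[\frac{W_t}\alpha\Big(\epsilon_{t+1}-\frac\beta\alpha\Big)\Big]
+\re\Big[\frac{W_{t-1}}\alpha\Big]M_t
$$
are stationary ergodic square integrable martingale differences for $(\G_t)$. The sums
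$\sum\zeta_t$ and $\sum D_t$ differ by two boundary terms. So
$\sqrt n(\hat\lambda_n-\lambda_0)$ converges in distribution to
$\mathcal N(0,\E D_0^2)$, and
$\E D_0^2=\lim n^{-1}\operatorname{Var}(\sum_{t=1}^n\zeta_t)=\sigma^2$.

We next compute $\E[D_tM_t]$. Since $M_t-Y_t$ is $\G_{t-1}$-measurable and
$\beta=\E[W_tY_t\epsilon_{t+1}]$, relation \eqref{mart} gives
$$
\E[W_t(\epsilon_{t+1}-\beta/\alpha)M_t]=\E[W_tY_t(\epsilon_{t+1}-\beta/\alpha)]=0 .
$$
Also $\E[W_{t-1}M_t^2]=V\E[W_{t-1}Y_{t-1}]=V\alpha$. Hence $\E[D_tM_t]=V$. As
$\E M_t^2=VC_1$, the Cauchy--Schwarz inequality gives $\sigma^2\ge V/C_1$.

Finally, summing $\epsilon_t=Y_t-\lambda_0Y_{t-1}-M_t$ yields
$$
\hat m_n-\bar\epsilon_n
=\frac1n\sum_{t=1}^nM_t-(\hat\lambda_n-\lambda_0)\bar Y_n+O_\PP(1/n)
=\frac1n\sum_{t=1}^n(M_t-C_1D_t)+o_\PP(n^{-1/2}),
$$
and $\E(M_t-C_1D_t)^2=C_1^2\sigma^2-C_1V$. This proves Theorem \ref{th:clt}.\qed

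\medskip
We turn to Theorem \ref{th:var}. By the uniform ergodic theorem, $\hat\alpha\to\alpha$
and $\hat\beta\to\beta$. The variable $\zeta_t$ is a continuous function of the four
parameters $(z_0,\lambda_0,\alpha,\beta)$. Its supremum over a small neighbourhood of
their true values is square integrable, by Lemma \ref{lem:elem}(ii). A second
application of the uniform ergodic theorem gives $\hat\sigma_n^2\to\sigma^2>0$. The
studentized limit follows conditionally on $U$, and then unconditionally by dominated
convergence.\qed

\subsection{Proof of Theorem \ref{th:common}}\label{app:common}

For $l\in\mathbb C$, put
$$
\Gamma_t^{w,i,j}(z,l)=W_t^{w,i}(z)(Y_{t+1}-lY_t)^j,\qquad
\gamma_{w,i,j}=\E\Gamma_t^{w,i,j},\qquad \hat\gamma_{w,i,j}=\E_n\Gamma_t^{w,i,j}.
$$
Given $r\ge1$ and $z_0$, let $P_w(l)=\gamma_{w,0,r}(z_0,l)$. This polynomial has degree
at most $r$, and its coefficient of $l^r$ is $(-1)^ra_{w,r}(z_0)$. For $i\le r$, its
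$i$-th derivative is a nonzero multiple of $\gamma_{w,i,r-i}(z_0,\cdot)$. If $J$ is a
finite list of words, repetitions being allowed, the subscript $J$ denotes the sum over
the list.

\step{1} \emph{If $\ord_{z_0}f\ge k$ and $r\ge k\,y(w)$, then
$\ord_{\lambda_0}P_w\ge2k\,y(w)-r$.} The $j$-th moment of a sum of $N$ centred i.i.d.\
variables is a polynomial in $N$ of degree at most $j/2$. Hence
$\E[(Y_{t+1}-\lambda_0Y_t)^j\mid\G_t]$ is a polynomial in $Y_t$ of degree at most $j/2$,
whose coefficients are polynomials in $\epsilon_{t+1}$. By \eqref{mart},
$\gamma_{w,i,j}(z_0,\lambda_0)=0$ whenever $i+j/2<k\,y(w)$. It remains to take $j=r-i$.

\step{2} \emph{The estimator.} A candidate is now a tuple
$(J,k,r,\mu,\Delta,\Delta')$. The words of $J$ have the same last letter $y\ge1$, and
the integers $k,r,\mu$ satisfy
$$
k\ge1,\qquad ky\le r<4ky/3,\qquad r/2<\mu\le r .
$$
The disc $\Delta$ is as before. The disc $\Delta'\subset\mathbb C$ has a rational centre
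and a radius that is a rational multiple of $U$. The candidate is accepted if three
conditions hold:
\begin{itemize}
\item $\hat a_{J,r-1}$ has exactly one zero $\hat z$ in $\Delta$;
\item $\hat\gamma_{J,\mu-1,r-\mu+1}(\hat z,\cdot)$ has exactly one zero $\hat l$ in
$\Delta'$;
\item $T_n+T_n'\le n^{-1/2}$, where $T_n$ is the sum in \eqref{test} and
$$
T_n'=\sum_{i:\,y(w_i)=y}2^{-i}\Big(|\hat a_{w_i,r-1}(\hat z)|^2
+\sum_{0\le j<\mu}|\hat\gamma_{w_i,j,r-j}(\hat z,\hat l)|^2\Big).
$$
\end{itemize}
The estimator is $\re\hat l$ for the first accepted candidate among the first $n$, and
$0$ if there is none.

Call a candidate regular if $a_{J,r-1}$ has exactly one zero $z_0$ in $\Delta$, if
$P_J^{(\mu-1)}$ has exactly one zero $l_0$ in $\Delta'$, and if the population versions
of all the terms of $T_n$ and $T'_n$ vanish at $(z_0,l_0)$. When $z_0$ is a simple zero
of $a_{J,r-1}$, we have $a_{J,r}(z_0)\ne0$. Then $P_J$ has degree $r$, so that
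$P_J^{(\mu-1)}\not\equiv0$. We again exclude the countably many values of $U$ for which
a zero lies on a boundary. The argument of Step 1 in Appendix \ref{app:clt}, with
Rouch\'e's theorem applied to each equation in turn, shows that a candidate that is not
regular is almost surely rejected for all large $n$.

\step{3} \emph{A regular candidate is accepted with probability tending to one, and
satisfies $\hat l-\lambda_0=O_\PP(n^{-1/2})$.} The population terms of $T_n$ vanish, so
$\ord_{z_0}f\ge k$ by Proposition \ref{prop:zeros}(ii). The polynomial $P_J$ has degree
$r$. It vanishes at $l_0$ to order at least $\mu>r/2$. By Step 1, it vanishes at
$\lambda_0$ to order at least $2ky-r>r/2$. Hence $l_0=\lambda_0$.

The population terms of $T_n'$ vanish for \emph{all} words ending in $y$. For such a
word, the variables $W_t^{w,r-1}(z_0)$ and $\Gamma_t^{w,j,r-j}(z_0,\lambda_0)$, with
$j<\mu$, are therefore centred given $\F_{t-1}$. They are $\F_{t+1}$-measurable, and
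hence uncorrelated beyond lag one. By Lemma \ref{lem:elem}(ii), their averages have
second moment $O(1/n)$, uniformly over these words.

Both zeros are simple. Expanding the first equation gives
$\hat z-z_0=O_\PP(n^{-1/2})$, and expanding the second then gives
$\hat l-\lambda_0=O_\PP(n^{-1/2})$. The suprema on $\Delta\times\Delta'$ of the first
derivatives of the $\hat a$'s and $\hat\gamma$'s in $T'_n$ are bounded in $L^2$,
uniformly in $n$ and in the word. As in Step 2 of Appendix \ref{app:clt}, we conclude
that $T_n+T_n'=O_\PP(1/n)$.

\step{4} \emph{A regular candidate exists.} Let $z_0\in\D_\rho$ be a zero of $f$ of
order $k$, and let $\kappa=\ord_{z_0}h$. By Proposition \ref{prop:zeros}(i), there is a
word with last letter $y>3\kappa$ for which $\ord_{z_0}A_w(\cdot,1)\le ky+\kappa$.

Among the words ending in $y$, let $w$ minimize $\ord_{z_0}A_w(\cdot,1)$, and let $r$ be
the minimum. Then $ky\le r<4ky/3$. Among the same words, let $w'$ minimize
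$\ord_{\lambda_0}P_{w'}$, and let $\mu$ be the minimum. We have $\mu>r/2$ by Step 1, and
$\mu\le r$ because $P_w$ has degree $r$. With these choices, all the population terms of
$T_n$ and $T'_n$ vanish at $(z_0,\lambda_0)$.

Let $J$ consist of $w$ and of $u$ copies of $w'$. Since $a_{w,r}(z_0)\neq0$ and
$P_{w'}^{(\mu)}(\lambda_0)\neq0$, each of the numbers $a_{J,r}(z_0)$ and
$P_J^{(\mu)}(\lambda_0)$ vanishes for at most one value of $u$. So both are nonzero for
some $u\in\{0,1,2\}$. Small discs around $z_0$ and $\lambda_0$ then complete a regular
candidate.

The first regular candidate is thus selected with probability tending to one. This gives
tightness for almost every $U$, and hence unconditionally.\qed

\subsection{Proof of Theorem \ref{th:lower}}\label{app:lower}

We cut time into blocks of length $L$. Inside a block, a change of $\theta$ can be
compensated almost exactly by a change of the immigration law. What remains is the
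information carried by the individuals who outlive their block, and this is bounded
independently of $L$. Throughout the proof, $\theta\in(\theta_0,\theta_1)$.

\step{1} \emph{A reference law.} Let $p^{(y)}_j$ and $c^{(y)}_j$ be the Taylor
coefficients of $f^y$ and $f^{-y}$, and put
$d^{(y)}_n=\theta_1^n\sum_{i+j=n}|c^{(y)}_i|p^{(y)}_j$. Since $f$ has no zero in
$\D_\rho$, the series $\sum_nd_n^{(y)}z^n$ has radius of convergence at least
$\rho/\theta_1$. We choose a probability $\pi$ on $\N$ such that
\begin{equation}\label{pi}
\sum_nd^{(y)}_n\pi_{n+e}^{-1/2}<\infty\qquad\text{for all }y,e\in\N .
\end{equation}
If $\rho<\infty$, we take $\pi_n\propto\rho_1^{-2n}$ with $\rho<\rho_1<\rho/\theta_1$.
If $\rho=\infty$, we take $\pi_n\propto\rho_n^{-2n}$, where $2\le\rho_n\uparrow\infty$
so slowly that $\rho_{n+e}^2(d_n^{(y)})^{1/n}\to0$ for all $y$ and $e$. Such a sequence
exists by a diagonal argument.

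Put $\varphi(n)=1/((n+1)^2\pi_n)$, so that $\sum_n\varphi(n)\pi_n<2$. The condition
$\E\varphi(\epsilon)\le2$ implies that $\epsilon$ has an exponential moment, and that it
meets the conditions of {\bf(A1)$_1$}. It also implies
$\E\epsilon\le m^*:=2\sup_nn/\varphi(n)<\infty$.

\step{2} \emph{Completeness in one block.} Let $q$ be a law on $\N^L$ with
$q\ge\delta\pi^{\otimes L}$ for some $\delta>0$. Let $(Z_t)_{t\geq 1}$ follow
\eqref{model} with offspring law $f_\theta$, with $Z_0=0$,
$\underline\epsilon=(\epsilon_1,\dots,\epsilon_L)\sim q$, and $\epsilon_t=0$ for $t>L$.
Write $\underline Z=(Z_1,\dots,Z_L)$. We claim that the variables
$\E[\psi(\underline\epsilon)\mid\underline Z]$, with $\psi$ bounded, are dense in
$L^2(\sigma(\underline Z))$.

Let $g(\underline Z)\in L^2$ be orthogonal to all of them. Then
$\E[g(\underline Z)\mid\underline\epsilon]=0$, and we must show that $g=0$. The
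conditional law of $\underline Z$ given $\underline\epsilon$ does not depend on $q$, and
$g$ remains square integrable if $q$ is replaced by $\pi^{\otimes L}$. So we may assume
that $q=\pi^{\otimes L}$. Every point of $\N^L$ then has positive probability for
$\underline Z$.

We argue by induction on $L$. The case $L=1$ is clear, since $Z_1=\epsilon_1$. For
$L\ge2$, $e\in\N$ and $v\in\N^{L-1}$ with last coordinate $y$, let
$$
g_e(v)=\E[g(\underline Z)\mid(Z_1,\dots,Z_{L-1})=v,\ \epsilon_L=e]
=f(\theta)^{-y}\sum_j\theta^jp_j^{(y)}g(v,j+e).
$$
The variable $g_e(Z_1,\dots,Z_{L-1})$ is square integrable, and it is centred given
$(\epsilon_1,\dots,\epsilon_{L-1})$. By induction, $g_e=0$ for every $e$. Fix $v$. The
probability that $\underline Z=(v,n)$ is at least a positive constant times $\pi_n$, so
$|g(v,n)|\le C\pi_n^{-1/2}$. By \eqref{pi}, we may rearrange the following double series:
$$
0=\sum_i\theta^ic_i^{(y)}\sum_j\theta^jp_j^{(y)}g(v,j+i+e)
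=\sum_n\theta^ng(v,n+e)\sum_{i+j=n}c_i^{(y)}p_j^{(y)}=g(v,e).
$$
This proves the claim.

\step{3} \emph{The information in one block.} Suppose in addition that
$\E\varphi(\epsilon_t)<2$ for $1\le t\le L$. Let $\psi$ be bounded, with $q$-mean zero.
For small $\tau$, put $q_\tau=(1-\tau\psi)q$. Let $\Lambda_\tau$ be the law of the whole
sequence $Z=(Z_t)_{t\ge1}$ when $(\theta,q)$ is replaced by $(\theta e^\tau,q_\tau)$. We
claim that $\psi$ can be chosen so that
\begin{equation}\label{chi}
\limsup_{\tau\to0}\frac{\chi^2(\Lambda_\tau,\Lambda_0)}{\tau^2}
\le K:=1+\frac{V_\theta m^*}{(1-\lambda(\theta))^2}.
\end{equation}
The constant $K$ depends neither on $L$ nor on $q$.

Let $N=\sum_tZ_t$ be the total number of individuals, and let $N'=N-\sum_t\epsilon_t$.
For the complete data, consisting of $\underline\epsilon$ and of the finite forest, the
likelihood ratio is
$$
\mathcal L_\tau=(1-\tau\psi(\underline\epsilon))\,e^{\tau N'}
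\Big(\frac{f(\theta)}{f(\theta e^\tau)}\Big)^N .
$$
The size of one family exceeds $n$ only if the first $n$ offspring numbers sum to at
least $n$. Since $f_\theta$ is subcritical and has an exponential moment, this
probability is exponentially small. The number of immigrants also has an exponential
moment, and so does $N$. As $|\mathcal L_\tau-1|\le C|\tau|(1+N)e^{C|\tau|N}$, dominated
convergence shows that $(\mathcal L_\tau-1)/\tau$ tends in $L^2$ to
$$
S=N'-\lambda(\theta)N-\psi(\underline\epsilon)
=\sum_{t\ge1}M_t-\psi(\underline\epsilon),
\qquad M_t=Z_t-\lambda(\theta)Z_{t-1}-\epsilon_t .
$$
The density of $\Lambda_\tau$ with respect to $\Lambda_0$ is
$\E[\mathcal L_\tau\mid Z]$. So the left-hand side of \eqref{chi} equals
$\E(\E[S\mid Z]^2)$. Given $Z_L$, the sequence $(Z_t)_{t>L}$ is independent of
$(\underline\epsilon,\underline Z)$. Hence
$$
\E[S\mid Z]
=\E\Big[\sum_{t\le L}M_t-\psi(\underline\epsilon)\ \Big|\ \underline Z\Big]
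+\sum_{t>L}M_t ,
$$
and the two terms are orthogonal. By Step 2, a bounded $\psi$ makes the second moment of
the first term at most $1$. Centring $\psi$ does not increase this moment. The second
term has second moment
$V_\theta\sum_{t\ge L}\E Z_t\le V_\theta m^*/(1-\lambda(\theta))^2$. This proves
\eqref{chi}.

\step{4} \emph{A Baire argument.} Let $\mathcal E\subset\mathcal Q_\rho$ be the set of
stationary ergodic laws with $m_0>0$ and $\E\varphi(\epsilon)\le2$. We give it the
topology of convergence of finite-dimensional distributions. The stationary laws with
$\E\varphi(\epsilon)\le2$ form a compact metrizable space. A stationary law is ergodic
if and only if, for each cylinder set, the variances of the time averages of its
indicator have infimum zero. So $\mathcal E$ is a $G_\delta$ subset of that space, and
$\mathcal X=(\theta_0,\theta_1)\times\mathcal E$ is a Baire space.

For $x=(\theta,Q)\in\mathcal X$, write $\PP_x$ for the law under $(f_\theta,Q)$. The
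immigrants who arrive up to time $-k$ have a descendant at time $1$ with probability at
most
\begin{equation}\label{old}
m^*\lambda(\theta_1)^k/(1-\lambda(\theta_1)).
\end{equation}
Without them, the law of $(Y_1,\dots,Y_n)$ is continuous in $x$. Since \eqref{old} is
uniform in $x$, each probability $\PP_x((Y_1,\dots,Y_n)=v)$ is continuous in $x$.

Suppose that an estimator $\hat\lambda_n$ is $\sqrt n$-consistent at every point of
$\mathcal X$. Then $\mathcal X$ is the union, over the integers $C\ge1$, of the sets
$$
\mathcal X_C=\big\{x:\ \PP_x\big(\sqrt n|\hat\lambda_n-\lambda(\theta)|>C\big)\le1/4
\ \text{ for all }n\ge C\big\}.
$$
These sets are closed by Fatou's lemma. Hence one of them contains a nonempty open set
$\mathcal O$. We fix this $C$ and a point $(\theta,Q)\in\mathcal O$, and we put
$u=3C/V_\theta$.

\step{5} \emph{Conclusion.} For a law $q$ on $\N^L$, let $Q[q]$ be the law obtained by
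concatenating i.i.d.\ blocks of law $q$, with the origin placed uniformly in its block.
This law is stationary. It is also ergodic, since an invariant event has probability $0$
or $1$ for each position of the origin, and this probability is the same for all
positions.

Let $Q_L$ be the law of $(\epsilon_1,\dots,\epsilon_L)$ under $Q$, and take
$$
q=(1-1/L)\,Q_L+(1/L)\,\pi^{\otimes L}.
$$
This law meets the conditions of Steps 2 and 3. A window of length $j$ lies in a single
block with probability at least $1-j/L$, so $Q[q]\to Q$ as $L\to\infty$. We fix $L$ so
large that $x_0=(\theta,Q[q])\in\mathcal O$ and $e^{2u^2K/L}<2$.

Take $\psi$ as in Step 3, and let $\tau_n=u/\sqrt n$ and
$x_n=(\theta e^{\tau_n},Q[q_{\tau_n}])$. For large $n$, each marginal of $q_{\tau_n}$
still satisfies $\E\varphi<2$, and $x_n\in\mathcal O$. Let $d_n$ be the total variation
distance between the laws of $(Y_1,\dots,Y_n)$ under $x_0$ and under $x_n$.

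We have $\sqrt n(\lambda(\theta e^{\tau_n})-\lambda(\theta))\to3C$. For large $n$, the
events
$$
\{\sqrt n|\hat\lambda_n-\lambda(\theta)|\le C\}\quad\text{and}\quad
\{\sqrt n|\hat\lambda_n-\lambda(\theta e^{\tau_n})|\le C\}
$$
are therefore disjoint. They have probability at least $3/4$ under $x_0$ and $x_n$
respectively. Hence $d_n\ge1/2$.

On the other hand, the position of the origin has the same law under $x_0$ and $x_n$.
Given this position, $Y$ is a sum of independent shifted copies of $Z$, one for each
block. By \eqref{old}, the blocks that end before time $-n$ contribute to
$(Y_1,\dots,Y_n)$ with probability $o(1)$. At most $2n/L+3$ other blocks can contribute.
The total variation distance is at most $\frac12\sqrt{\chi^2}$, and $1+\chi^2$ is
multiplicative over products. So \eqref{chi} gives
$$
\limsup_nd_n\le\limsup_n\tfrac12
\Big(\big(1+\chi^2(\Lambda_{\tau_n},\Lambda_0)\big)^{2n/L+3}-1\Big)^{1/2}
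\le\tfrac12\big(e^{2u^2K/L}-1\big)^{1/2}<\tfrac12 .
$$
This is a contradiction.\qed

\subsection{Proof of Theorem \ref{th:div}}\label{app:div}

An infinitely divisible law on $\N$ with $f(0)>0$ is compound Poisson
\citep[Section XII.2]{F68}. Thus $f(z)=\exp\sum_{k\ge1}\nu_k(z^k-1)$ with $\nu_k\ge0$.
Write $g=f_\theta$, so that $g(z)=\exp\sum_k\nu_k\theta^k(z^k-1)$. Define $\Phi_0=1$ and
$$
\Phi_n(x_1,\dots,x_n)=\frac{f\big(x_1\Phi_{n-1}(x_2,\dots,x_n)\big)}{g(x_1)}
=\exp\Big(\sum_k\nu_kx_1^k(\Phi_{n-1}^k-\theta^k)-\sum_k\nu_k(1-\theta^k)\Big).
$$
We show by induction that $\Phi_n$ is a probability generating function with constant
term at least $\theta$. If this holds for $\Phi_{n-1}$, then $\Phi_{n-1}^k-\theta^k$ has
nonnegative coefficients, and hence so does $\Phi_n$. Moreover $\Phi_n(1,\dots,1)=1$.
The constant term of $\Phi_n$ is
$f(0)/g(0)=f(\theta)\ge1-\lambda_0(1-\theta)\ge\theta$, by convexity.

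Another induction gives $\Phi_n(x_1,\dots,x_{n-1},1)=\Phi_{n-1}(x_1,\dots,x_{n-1})$. So
there is a random sequence $\eta=(\eta_j)_{j\ge1}$ such that $(\eta_1,\dots,\eta_n)$ has
generating function $\Phi_n$ for every $n$. Differentiation gives
$\E\eta_j=\lambda_0^{j-1}(\lambda_0-\lambda(\theta))$.

Attach to the $i$-th immigrant of time $t$ an independent copy $\eta^{(t,i)}$ of $\eta$,
and put
$$
\epsilon'_t=\epsilon_t+\sum_{j\ge1}\sum_{i=1}^{\epsilon_{t-j}}\eta_j^{(t-j,i)} .
$$
This sequence is stationary and ergodic, with finite mean. Let $Q'$ be its law, and let
$Y'$ follow \eqref{model} with immigration $\epsilon'$ and an independent reproduction
sequence of law $g$.

Given $(\epsilon_t)$, both $Y$ and $Y'$ are sums of independent clusters, one for each
original immigrant. It suffices to compare these clusters. Let $s_t\in[0,1]$ for
$t\le n$. Put $x_{n+1}=x'_{n+1}=1$, and $x_t=s_tf(x_{t+1})$, $x'_t=s_tg(x'_{t+1})$ for
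$t\le n$. The cluster of an immigrant of time $t\le n$, observed up to time $n$, has
generating function $x_t$ in $Y$. In $Y'$ it has generating function
$x_t'\Phi_{n-t}(x'_{t+1},\dots,x'_n)$. The two agree for $t=n$. If they agree for $t+1$,
then
$$
x'_t\,\Phi_{n-t}(x'_{t+1},\dots,x'_n)
=s_t\,g(x'_{t+1})\,\frac{f(x_{t+1})}{g(x'_{t+1})}=x_t .
$$
Hence $Y'$ and $Y$ have the same law. Finally, $\epsilon'_0\le Y'_0$.\qed

\end{document}
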